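\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\RM}{\mathbb R\mathcal M}
\newcommand{\RX}{\mathbb R\mathcal X}
\newcommand{\Pre}{\mathfrak M}
\newcommand{\Cu}{\mathcal C}
\newcommand{\Hs}{\mathcal H}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bC}{\boldsymbol C}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathbb L}
\newcommand{\nNS}{n_{\mathrm{NS}}}
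\newcommand{\nRR}{n_{\mathrm{RR}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vdim}{vdim}

\title[The obstruction theory of stable supermaps]
{A short construction of the perfect obstruction theory
on moduli of stable supermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruzzo, Hern\'andez Ruip\'erez, Pavia and Ricolfi showed that the superstack of
stable supermaps to a smooth projective superscheme has a natural derived
enhancement and a canonical perfect obstruction theory, and they determined its
virtual dimension. We give a short proof of this theorem. It rests on a gluing
condition of Schlessinger type, which we read off from a cover of the curve by two
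affine open sets. The proof needs no representability of the derived enhancement,
no connectivity estimates for cotangent complexes, and no super
Grothendieck--Riemann--Roch theorem. In characteristic zero it also yields the two
general theorems of the same authors on cotangent complexes and obstruction
theories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}
Let $\bY$ be a smooth projective complex superscheme of dimension $r|s$, with
bosonic reduction $Y$. Put $\mathcal F_{\bY}=\Pi\mathcal J/\mathcal J^2$, where
$\mathcal J$ is the ideal of $Y$ in $\bY$. Fix a genus $g$, numbers
$\mathfrak n=(\nNS,\nRR)$ of Neveu--Schwarz and Ramond--Ramond punctures, and a
class $\beta=(1-\Pi)\beta_0$, where $\beta_0$ is a curve class on $Y$. (No other
supercycle is the class of a stable supermap.) Stable supermaps with these
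invariants form a Deligne--Mumford superstack \cite{BHR}
\[
\M=\M^{\mathsf{st}\text{-}\mathrm{SUSY}}_{g,\mathfrak n}(\bY,\beta).
\]
As in ordinary Gromov--Witten theory \cite{B,BF}, the first step towards
enumerative invariants is a perfect obstruction theory on $\M$. Its virtual
dimension was conjectured in \cite{BHR}. The obstruction theory was constructed,
and the conjecture confirmed, in \cite[Theorem~3]{BHPR}. Our purpose is to give a
simpler proof of that result.

\begin{thm}[Theorems \ref{thm:pot} and \ref{thm:vdim}]\label{main}
The derived superstack of maps from the universal prestable SUSY curve to $\bY$
defines a derived enhancement $\iota\colon\M\to\RM$. The cotangent complex
$\LL_{\RM}$ exists and is perfect of Tor amplitude in $[-1,0]$, and the canonical
morphism $\iota^*\LL_{\RM}\to\LL_{\M}$ is a perfect obstruction theory. Its virtual
dimension is
\begin{align*}
\mathrm{even}\ \vdim\M&=(r-3)(1-g)+\nNS+\nRR(1+s/2)
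   +\int_{\beta_0}[\ch_1(T_Y)-\ch_1(\mathcal F_{\bY})],\\
\mathrm{odd}\ \vdim\M&=(s-2)(1-g)+\nNS+(\nRR/2)(r+1)
   +\int_{\beta_0}[\ch_1(T_Y)-\ch_1(\mathcal F_{\bY})].
\end{align*}
\end{thm}

\subsection{Cotangent complexes and obstruction theories}
In \cite{BHPR} the obstruction theory comes from a theorem on \emph{locally
geometric} enhancements, which in turn comes from connectivity estimates for the
cotangent complex. We replace local geometricity by a weaker property that is much
easier to check. Call a derived superstack \emph{homogeneous} if it preserves every
fibre product of algebras $A_1\times_BA_2$ in which both maps are isomorphisms on
$H^0$.

\begin{thm}[Theorems \ref{thm:exists} and \ref{thm:ot}]\label{general}
Over a base of characteristic zero, the following statements hold.
\begin{enumerate}
\item Locally geometric derived superstacks are homogeneous and have a cotangent
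complex. The same is true of algebraic superstacks.
\item Let $\iota\colon\X\to\RX$ be a derived enhancement of an algebraic
superstack. If $\RX$ is homogeneous and has a cotangent complex, then
$\iota^*\LL_{\RX}\to\LL_\X$ is an obstruction theory.
\end{enumerate}
\end{thm}

This contains Theorems~1 and~2 of \cite{BHPR} in characteristic zero. On the
characteristic, see Remark~\ref{rem:char}.

\subsection{Application to stable supermaps}
Besides the use of homogeneity, three observations shorten the proof of
Theorem~\ref{main}.
\begin{enumerate}
\item An \'etale algebra over a derived superalgebra is induced from the even
subalgebra. The little foundational material that we need therefore follows from
the ordinary theory, and the homological superalgebra of
\cite[\S4 and Appendix~A]{BHPR} can be dispensed with.
\item A family of curves is locally a union of two affine open sets. The functor
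of maps to $\bY$ is then a fibre product of three values of the functor $\bY$.
This one formula, \eqref{eq:two}, gives both homogeneity and the relative cotangent
complex. We never have to show that $\RM$ is geometric.
\item The virtual dimension is the known dimension of the moduli of SUSY curves
plus four Euler characteristics on an ordinary nodal curve. Neither the sheaf of
superconformal vector fields nor super Grothendieck--Riemann--Roch is needed.
\end{enumerate}

\subsection{Earlier work}
The statement of Theorem~\ref{main}, the definition of $\RM$ and the transitivity
triangle over the superstack of prestable curves are taken from \cite{BHPR}, which
contains the only earlier proof that we know. We use none of its results. For
ordinary stable maps the derived enhancement is due to \cite{CK,STV}, and derived
methods in algebraic supergeometry also appear in \cite{D}.

Our tools are known in ordinary derived geometry. Homogeneity goes back to
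Schlessinger \cite{Sch} and Rim. Its derived forms are studied in
\cite{TV,SAG,P}, and Wise \cite{W} bases obstruction theories on it.
Lemma~\ref{lem:formal} follows \cite[\S\S17.2--17.3]{SAG},
Proposition~\ref{prop:atlas} adapts the treatment of Artin stacks in
\cite[Ch.~1, \S7]{GR}, and Lemma~\ref{lem:flat} has its model in
\cite[\S2.2.4]{TV}. The proof of Theorem~\ref{general}(2) is a form of the
square-zero criterion of \cite[Theorem~4.5]{BF}. What we contribute is a route to
Theorem~\ref{main} that uses only these formal arguments.

\subsection{Structure of the paper}
Section~\ref{sec:derived} sets up derived superstacks. Section~\ref{sec:cot}
proves Theorem~\ref{general}, and Section~\ref{sec:maps} proves
Theorem~\ref{main}. Beyond textbook material, the results that we quote are stated
in Facts~\ref{fact:even} and~\ref{fact:susy}.

\subsection*{Conventions and notations}
We fix a connective derived supercommutative $\mathbb Q$-algebra $\Lambda$. It is
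discrete, that is, concentrated in degree $0$, whenever classical superstacks
occur, and it is $\mathbb C$ in Section~\ref{sec:maps}. An \emph{algebra} is a
connective derived supercommutative $\Lambda$-algebra; it can be modelled by a dg
superalgebra in degrees $\le0$. Modules are derived supermodules, and tensor
products and limits are derived. The topology is always the \'etale topology. We
work in a universe large enough for sheaves to form an $\infty$-topos. For
classical superstacks see \cite{BHRf}.

\section{Derived algebraic supergeometry}\label{sec:derived}

\subsection{\'Etale and smooth algebras}
An $A$-algebra $R$ is \emph{flat} if $H^0R$ is flat over $H^0A$ and
$H^*R=H^*A\otimes_{H^0A}H^0R$. It is \emph{\'etale} (resp.\ \emph{smooth}) if in
addition $H^0R$ is \'etale (resp.\ smooth) over $H^0A$.

\begin{fact}[{\cite[\S7.5]{HA}, \cite[\S2.2.2]{TV}}]\label{fact:even}
Let $k$ be an ordinary (not super) connective derived commutative ring. Then $H^0$
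identifies \'etale $k$-algebras with \'etale $H^0k$-algebras. If $R$ is \'etale
over $k$, then $\Map_k(R,B)\simeq\Hom_{H^0k}(H^0R,H^0B)$ for every $k$-algebra
$B$. The symmetric monoidal $\infty$-categories of modules over such rings satisfy
\'etale descent.
\end{fact}

\begin{lemma}\label{lem:etale}
Let $A$ be an algebra.
\begin{enumerate}
\item If $R$ is \'etale over $A$, then
$\Map_A(R,B)\simeq\Hom_{H^0A}(H^0R,H^0B)$ for every $A$-algebra $B$.
\item If $A\to B$ is surjective on $H^0$ with nilpotent kernel, base change
identifies the \'etale sites of $A$ and $B$.
\item Modules satisfy \'etale descent.
\item A smooth $A$-algebra is Zariski locally \'etale over a free algebra
$A[t|\theta]$ on finitely many even and odd generators of degree $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A^+$ be the even part of $A$, and let $R$ be \'etale over $A$. The bosonic
reduction of $H^0A$ is a quotient of both $H^0A$ and $H^0A^+$ by nil ideals. Hence
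$H^0R$ is induced from an \'etale $H^0A^+$-algebra. By Fact~\ref{fact:even} the
latter lifts to an \'etale $A^+$-algebra $R'$ with a map $R'\to R^+$. The map
$A\otimes_{A^+}R'\to R$ is an isomorphism on $H^0$ between flat $A$-algebras, so it
is an equivalence.

Now (1) and (2) follow from Fact~\ref{fact:even}. So does (3), because an
$A$-module is a $\mathbb Z/2$-graded $A^+$-module with an action of $A$. For (4),
lift local \'etale coordinates from $H^0$, and note that
$H^*(A[t|\theta])=(H^*A)[t|\theta]$ in characteristic zero.
\end{proof}

\subsection{Derived superstacks and derived enhancements}
A \emph{derived superstack} $\X$ is a functor from algebras to spaces that is an
\'etale sheaf. A \emph{cover} is an \'etale locally surjective morphism. A
quasicoherent complex on $\X$ is a family of $A$-modules, indexed by the points
$x\in\X(A)$ and compatible with base change. Given $\Z\to\X$, we write $\Z_T$ for
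$\Z\times_\X T$.

Restriction to discrete algebras is denoted by $\mathfrak t_0$. Its left adjoint
$\iota_0$ preserves colimits and sends $\Spec A$ to $\Spec A$. Since \'etale
algebras over discrete algebras are discrete, $\mathfrak t_0$ preserves colimits
too. Thus $\mathfrak t_0\iota_0\simeq\mathrm{id}$, and $\iota_0$ is fully
faithful. As in \cite{BHPR}, a \emph{derived enhancement} of a superstack $\X$ is
a derived superstack $\RX$ with an equivalence $\mathfrak t_0\RX\simeq\X$. We
write $\iota\colon\iota_0\X\to\RX$ for the counit.

We shall argue by induction along the following chain of classes:
\begin{equation}\label{eq:chain}
\begin{gathered}
\{\text{disjoint unions of affines}\}\subset\{\text{separated superschemes}\}
\subset\{\text{superschemes}\}\\
\subset\{\text{algebraic superspaces}\}\subset\{\text{algebraic superstacks}\}.
\end{gathered}
\end{equation}
A member of any class after the first has a smooth cover by a disjoint union of
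affines, whose base changes to affines lie in the preceding class. Except in the
last class, the cover can be taken \'etale.

\begin{lemma}\label{lem:flat}
Let $\Z\to\X$ be a flat representable morphism of superstacks, and let $T\to\X$ be
a morphism from an affine superscheme. Then
$\iota_0(\Z_T)\simeq\iota_0\Z\times_{\iota_0\X}T$.
\end{lemma}

\begin{proof}
Let $T'\to T$ be a morphism of affine superschemes. For $W$ over $T$, consider the
map $\iota_0(W\times_TT')\to\iota_0W\times_TT'$. It is an equivalence if $W$ is
affine and flat over $T$, and both sides preserve colimits in $W$. Taking \v Cech
nerves along \eqref{eq:chain}, we see that it is an equivalence for every flat
algebraic superspace $W$ over $T$.

Hence the maps $\iota_0(\Z_T)\to T$ form a cartesian transformation of diagrams
indexed by the affines over $\X$. Its colimit is $\iota_0\Z\to\iota_0\X$. In an
$\infty$-topos each member of a cartesian transformation is a base change of the
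colimit \cite[Theorem~6.1.3.9]{HTT}.
\end{proof}

From now on we omit $\iota_0$ from the notation.

\section{Cotangent complexes and obstruction theories}\label{sec:cot}

\subsection{Derivations and homogeneity}
Let $f\colon\Z\to\X$ be a morphism of derived superstacks, $z\in\Z(A)$ a point,
and $N$ a connective $A$-module. Define pointed spaces
\[
\Der_\Z(z,N)=\fib_z\bigl(\Z(A\oplus N)\to\Z(A)\bigr),\qquad
\Der_f(z,N)=\fib\bigl(\Der_\Z(z,N)\to\Der_\X(fz,N)\bigr).
\]
The \emph{cotangent complex} $\LL_f$ \emph{exists} if each functor $\Der_f(z,-)$
is corepresented by a bounded above $A$-module $z^*\LL_f$, and the canonical base
change maps between these modules are equivalences. For $\X=\Spec\Lambda$ we write
$\LL_\Z$. The cotangent complex of $\Spec A$ exists: it is the module of K\"ahler
differentials of a semi-free dg model of $A$.

\begin{definition}
An \emph{infinitesimal square} is a fibre product of algebras
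$A=A_1\times_BA_2$ in which both maps $A_i\to B$ are isomorphisms on $H^0$. A
derived superstack is \emph{homogeneous} if it sends infinitesimal squares to
cartesian squares. It \emph{has a deformation theory} if it is homogeneous and its
cotangent complex exists.
\end{definition}

In an infinitesimal square, $H^0A\to H^0B$ is surjective with square-zero kernel,
so the four algebras have the same \'etale site. Tensoring with an $A$-algebra
gives another infinitesimal square. Homogeneity is preserved by fibre products.
Affines have a deformation theory, and having one is preserved by disjoint unions.

A \emph{derivation} $d\colon A\to A\oplus N[1]$ is a section of the projection. It
defines an infinitesimal square $A^d=A\times_{d,\,A\oplus N[1],\,0}A$, and $A^d$ is
an extension of $A$ by $N$. If $\X$ is homogeneous and $x\in\X(A)$, then taking
fibres over $x$ gives
\begin{equation}\label{eq:paths}
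\fib_x\bigl(\X(A^d)\to\X(A)\bigr)\simeq
\{\text{paths from $d_*x$ to $0$ in }\Der_\X(x,N[1])\}.
\end{equation}
For $d=0$ this reads
\begin{equation}\label{eq:loop}
\Der_\X(x,N)\simeq\Omega\Der_\X(x,N[1]).
\end{equation}

\begin{lemma}\label{lem:formal}
Let $f\colon\Z\to\X$ be a morphism of homogeneous derived superstacks.
\begin{enumerate}
\item If $\LL_f$ exists, it is unique up to a contractible space of choices. Its
existence can be checked on the points that lift to a given cover of $\Z$.
\item If $\LL_\X$ exists, then $\LL_\Z$ exists if and only if $\LL_f$ does. If $f$
is a cover and $\LL_\Z$ and $\LL_f$ exist, then so does $\LL_\X$. When all three
exist, there is an exact triangle $f^*\LL_\X\to\LL_\Z\to\LL_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the functors $D$ from connective $A$-modules to spaces for which
$D(0)$ is contractible and $D\to\Omega D(-[1])$ is an equivalence. On these the
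operation $\Omega$ is invertible, with inverse $D\mapsto D(-[1])$. They include
$h_L=\Map(L,-)$, and $\Omega h_L=h_{L[1]}$. By Yoneda's lemma $L\mapsto h_L$ is
fully faithful on connective modules, hence, after shifting, on bounded above
modules. This gives uniqueness. It also shows that the fibre of any map
$h_L\to h_{L'}$ is corepresented by the cone of a map $L'\to L$.

Let $z\in\Z(A)$ lift to the given cover over an \'etale cover $A\to B$, with
\v Cech nerve $B^\bullet$. The corepresenting $B^\bullet$-modules descend to an
$A$-module $L$, which is bounded above by faithful flatness. Then
\[
\Der_f(z,N)\simeq\lim\Der_f(z_{B^\bullet},N\otimes_AB^\bullet)
\simeq\lim\Map_{B^\bullet}(L\otimes_AB^\bullet,N\otimes_AB^\bullet)
\simeq\Map_A(L,N).
\]
Compatibility with base change can be checked after tensoring with $B$.

(2) At a point of $\Z$, let $D'\to D\to D''$ be the fibre sequence
$\Der_f\to\Der_\Z\to\Der_\X$. Extending it to the left and using \eqref{eq:loop},
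we get
\[
D\simeq\fib\bigl(D''\to D'(-[1])\bigr),\qquad
D''\simeq\fib\bigl(D'(-[1])\to D(-[1])\bigr).
\]
So if two of the functors are corepresented by bounded above modules, the third is
as well, and the three modules form an exact triangle. The base change maps form a
morphism of triangles, so if two are equivalences, all are. When $f$ is a cover,
(1) extends the conclusion to all points of $\X$.
\end{proof}

\subsection{Existence of the cotangent complex}
Fix an infinitesimal square $A=A_1\times_BA_2$. A derived superstack $\X$ defines
two sheaves on the \'etale site of $A$:
\[
\X^\circ(R)=\X(R),\qquad
\X^\square(R)=\X(R\otimes_AA_1)\times_{\X(R\otimes_AB)}\X(R\otimes_AA_2).
\]
Homogeneity means that $\X^\circ\to\X^\square$ is always an equivalence.

\begin{lemma}\label{lem:square}
Let $\Z\to\X$ be a morphism. Suppose that $\X$ is covered by affines $T\to\X$ for
which $\Z_T$ is homogeneous. Then the square
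\[
\begin{tikzcd}
\Z^\circ\arrow{r}\arrow{d}&\Z^\square\arrow{d}\\
\X^\circ\arrow{r}&\X^\square
\end{tikzcd}
\]
is cartesian. In particular, if $\X$ is homogeneous, so is $\Z$.
\end{lemma}

\begin{proof}
We compare the fibres of the vertical maps over a local section of $\X^\circ$. We
may assume that it comes from some $T^\circ$. The fibres are then those of the
corresponding square for $\Z_T\to T$, in which both horizontal maps are
equivalences.
\end{proof}

\begin{prop}\label{prop:atlas}
Let $p\colon\U\to\X$ be a cover, where $\U$ has a deformation theory. Suppose that
$\X$ is covered by affines $T\to\X$ such that $\U_T$ has a deformation theory and
is covered by affines smooth over $T$. Then $\X$ has a deformation theory.
\end{prop}

\begin{proof}
In the cartesian square of Lemma~\ref{lem:square} for $p$, the top map is an
equivalence. Equivalences are detected by base change along a cover, so
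homogeneity of $\X$ will follow if $\U^\square\to\X^\square$ is a cover.

After renaming the algebras, a local section of $\X^\square$ consists of points
$x_i\in\X(A_i)$ and an identification of their images in $\X(B)$. By
Lemma~\ref{lem:etale}(2) we may localize on any of the four algebras. Assume then
that $x_1$ lifts to $u_1\in\U(A_1)$ and that $x_2$ factors through some $T$. The
image of $u_1$ in $\U(B)$ gives a $B$-point of $\U\times_\X\Spec A_2$. By
Lemma~\ref{lem:etale}(4), this point comes locally from a map of $A_2$-algebras
$Q\to B$, with $Q$ \'etale over $A_2[t|\theta]$. Since $H^0A_2=H^0B$, the images of
$t$ and $\theta$ lift to $A_2$. By Lemma~\ref{lem:etale}(1) the whole map $Q\to B$
then lifts to $A_2$. This gives a lift $u_2$ of $x_2$ that agrees with $u_1$ over
$B$, compatibly with the given identification. So $\X$ is homogeneous.

By Lemma~\ref{lem:formal}(2) each map $\U_T\to T$ has a cotangent complex. Relative
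derivations are unchanged by base change, so $\LL_p$ exists by
Lemma~\ref{lem:formal}(1). Now Lemma~\ref{lem:formal}(2) gives $\LL_\X$.
\end{proof}

We need only the following part of the definition of geometricity. A
$0$-geometric derived superstack is a disjoint union of affines. A $k$-geometric
one has a cover by a $(k-1)$-geometric $\U$ such that, for every affine $T$ over
it, $\U_T$ is $(k-1)$-geometric and is covered by affines smooth over $T$. A
\emph{locally geometric} one is covered by open substacks, each of which is
$k$-geometric for some $k$.

\begin{theorem}\label{thm:exists}
Locally geometric derived superstacks and algebraic superstacks have a deformation
theory. If $f$ is a smooth representable morphism of algebraic superstacks, then
$\LL_f$ is the locally free sheaf $\Omega_f$.
\end{theorem}

\begin{proof}
For $k$-geometric superstacks apply Proposition~\ref{prop:atlas} and induction on
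$k$. An open subset of an affine has a deformation theory, by the proposition
applied to a cover by basic open sets. In the locally geometric case we can
therefore apply the proposition to the disjoint union of the geometric open
substacks. For algebraic superstacks apply it along \eqref{eq:chain}, using
Lemma~\ref{lem:flat} to identify the $\U_T$.

For the last claim we may assume, by Lemma~\ref{lem:flat}, that the target of $f$
is affine. If the source is affine too, Lemma~\ref{lem:etale}(1) and (4) show that
$\LL_f$ is locally free, and that it vanishes when $f$ is \'etale. Induction along
\eqref{eq:chain}, with \'etale covers, extends both assertions to algebraic
superspaces. Evaluating on discrete modules identifies $\LL_f$ with $\Omega_f$.
\end{proof}

\begin{remark}\label{rem:char}
Characteristic zero was used in Lemma~\ref{lem:etale}(4). With
$\mathbb E_\infty$-algebras and the \'etale topology it cannot be dropped from
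Theorem~\ref{thm:exists}. Let $k$ be algebraically closed of odd characteristic
$p$, let $G=\Spec k[t^{\pm1}]$, and let $N$ be an even connective $k$-module. Then
$G(k\oplus N)\simeq G(k)\times\Map(H\mathbb Z,N)$, with maps taken in spectra. So
$\Der_{BG}(x,N)=B\Map(H\mathbb Z,N)$ is connected at the base point $x$. A
cotangent complex would identify this space with
$\Omega\Der_{BG}(x,N[1])=\Map(H\mathbb Z,N[1])$. For $N=k[2p-3]$ the Steenrod
operation $P^1$ shows that the latter is disconnected.
\end{remark}

\subsection{Obstruction theories}
Following \cite{BF,BHPR}, an \emph{obstruction theory} on an algebraic superstack
$\X$ is a morphism $\mathbb E\to\LL_\X$ that is bijective on $H^0$ and surjective on
$H^{-1}$. It is \emph{perfect} if $\mathbb E$ is perfect of Tor amplitude in
$[-1,0]$. Its \emph{virtual dimension} is then the rank of $\mathbb E$.

\begin{theorem}\label{thm:ot}
Let $\iota\colon\X\to\RX$ be a derived enhancement of an algebraic superstack. If
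$\RX$ has a deformation theory, then $\iota^*\LL_{\RX}\to\LL_\X$ is an obstruction
theory.
\end{theorem}

\begin{proof}
The cone of the morphism is $\LL_\iota$. Let $x\colon\Spec A\to\X$ be a smooth
chart. It suffices to show that $x^*\LL_\iota$ lies in degrees $\le-2$.

Let $N$ be a discrete $A$-module and let $\eta\in\Der_\X(x,N[1])$. The obstruction
to extending $\eta\colon x^*\LL_\X\to N[1]$ to $\LL_{\Spec A}$ lies in
$\Ext^2_A(\Omega_x,N)=0$. So $\eta\simeq d_*x$ for some derivation $d$. The
algebras $A$ and $A^d$ are discrete, so $\X$ and $\RX$ take the same values on
them. By \eqref{eq:paths}, $\iota$ identifies the paths from $\eta$ to $0$ with
the paths from $\iota\eta$ to $0$. As this holds for every $\eta$, the space
\[
\Map(x^*\LL_\iota,N[1])
\simeq\{(\eta,\text{ a path from $\iota\eta$ to }0)\}
\simeq\{(\eta,\text{ a path from $\eta$ to }0)\}
\]
is contractible. Thus $\Hom(x^*\LL_\iota,N[j])=0$ for all $j\le1$ and all discrete
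$N$. A nonzero bounded above complex maps nontrivially to its top cohomology, which
must therefore lie in degree $\le-2$.
\end{proof}

\section{Moduli of stable supermaps}\label{sec:maps}

\subsection{Prestable and stable supercurves}
We use the definitions of \cite{FKP,BHR}. A prestable SUSY curve is a proper, flat,
finitely presented family of supercurves with a superconformal structure and
disjoint punctures in its smooth locus. Its bosonic fibres are prestable pointed
curves, and it is stable when they are stable. The smooth locus has relative
dimension $1|1$, and an NS puncture is a section of it. A stable supermap of class
$\beta$ is a morphism from such a curve to $\bY$ whose bosonic geometric fibres are
stable maps to $Y$ of class $\beta_0$. This agrees with the formulation by
ampleness in \cite{BHR,BHPR}, because relative ampleness is detected on the bosonic
reduction \cite[Prop.~A.2]{FKP}.

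\begin{fact}\label{fact:susy}
We use the following results of underived supergeometry.
\begin{enumerate}
\item Stable SUSY curves of type $(g,\mathfrak n)$ form a smooth Deligne--Mumford
superstack of dimension
\begin{equation}\label{eq:dim}
(3g-3+\nNS+\nRR)\ \big|\ (2g-2+\nNS+\nRR/2).
\end{equation}
See \cite[Theorem~A]{FKP} and \cite[\S7.3]{MZ}, and also \cite[\S5]{BHRr} for the
dimension.
\item A prestable SUSY curve $\bC$ over an algebraically closed field has
$\OO_{\bC}=\OO_C\oplus\Pi\mathcal L$, with $\mathcal L\cdot\mathcal L=0$. Here $C$
is the bosonic curve, $\mathcal L$ is torsion free of rank one, and
$\mathcal L\cong\mathcal Hom(\mathcal L,\omega_C(Z))$, where $Z$ is the sum of the
RR points \cite[Lemma~2.6]{FKP}.
\item $\M$ is a Deligne--Mumford superstack \cite[Theorem~2.17]{BHR}.
\end{enumerate}
\end{fact}

Let $\Pre$ be the \'etale stack associated with the prestable SUSY curves of type
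$(g,\mathfrak n)$. Its universal curve $\Cu\to\Pre$ is flat and representable. The
next lemma uses the device of adding marked points, as in \cite[Prop.~2]{B} and
\cite[\S6.1]{BHPR}.

\begin{lemma}\label{lem:pre}
The superstack $\Pre$ is algebraic, and $\LL_\Pre$ is perfect of Tor amplitude in
$[0,1]$, with rank \eqref{eq:dim}. Moreover, $\Pre$ is covered by affine charts $S$
of finite type such that $\Cu_S$ is the union of two affine open sets with affine
intersection.
\end{lemma}

\begin{proof}
Let $\mathcal S_m$ be the superstack of stable SUSY curves with $m$ additional NS
punctures, and let $\mathcal S_m\to\Pre$ forget these without stabilizing. Over a
family $\bC\to T$, its fibre is an open subset of the $m$-th fibre power of the
smooth locus of $\bC\to T$. So the map is representable and smooth of relative
dimension $m|m$. Any prestable curve becomes stable after enough points are added.
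Hence the affine \'etale charts $S$ of the $\mathcal S_m$ form a smooth atlas of
$\Pre$. By Theorem~\ref{thm:exists},
\[
\LL_\Pre|_S\simeq\fib(\Omega_S\to\Omega_{S/\Pre}).
\]
This has amplitude in $[0,1]$ and rank $\dim\mathcal S_m-(m|m)$, which is
\eqref{eq:dim}.

The bosonic reduction of $\Cu_S\to S$ underlies a family of stable pointed curves,
so it is projective. Choose two hypersurface sections with no common point on a
given fibre. After shrinking $S$ they are disjoint. Their complements are the
required open sets, since a noetherian superscheme is affine when its bosonic
reduction is.
\end{proof}

\subsection{The derived superstack of stable supermaps}
Let
\[
\Hs=\mathbb R\underline{\Hom}_{/\Pre}(\Cu,\Pre\times\bY)
\]
be the relative mapping object in derived superstacks. Its $A$-points are the pairs
$(c,\varphi)$ with $c\in\Pre(A)$ and
$\varphi\colon\Cu_c=\Cu\times_\Pre\Spec A\to\bY$. For discrete $A$,
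Lemma~\ref{lem:flat} shows that $\Cu_c$ is the classical curve, so $\varphi$ is a
classical map. Let $\RM(A)\subset\Hs(A)$ be the union of the components whose
restriction to $H^0A$ lies in $\M$. Then $\RM$ is a sheaf and
$\mathfrak t_0\RM=\M$. This is the enhancement defined in
\cite{BHPR}.\footnote{That paper also requires derived superstacks to be
accessible. For $\RM$ this follows from \eqref{eq:two} and the accessibility of the
algebraic superstacks $\bY$, $\Pre$ and $\M$.} Write $\tau\colon\RM\to\Pre$ for the
projection.

\begin{prop}\label{prop:relative}
The derived superstack $\RM$ is homogeneous. The complex $\LL_\tau$ exists and is
perfect of Tor amplitude in $[-1,0]$. At a point $(c,\varphi)$ lying over one of
the charts of Lemma~\ref{lem:pre}, it is
$\mathbf R\Gamma(\Cu_c,\varphi^*T_{\bY})^\vee$.
\end{prop}

\begin{proof}
Let $S=\Spec O$ be such a chart. Write $\Cu_S=\Spec R_0\cup\Spec R_1$, with
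intersection $\Spec R_{01}$. These three algebras are flat over $O$. The union is a
pushout of sheaves, and both $\iota_0$ and base change preserve pushouts. So for an
$O$-algebra $A$, with associated point $c\in\Pre(A)$, we have
\begin{equation}\label{eq:two}
\Map(\Cu_c,\bY)\simeq
\bY(R_0\otimes_OA)\times_{\bY(R_{01}\otimes_OA)}\bY(R_1\otimes_OA).
\end{equation}

\emph{Homogeneity.} The functors $R_i\otimes_O-$ preserve infinitesimal squares,
and $\bY$ is homogeneous. By \eqref{eq:two}, $\Hs_S$ is homogeneous, and then so is
$\Hs$ by Lemma~\ref{lem:square}. Membership in $\RM$ is decided on geometric
points, which are the same for the four algebras of an infinitesimal square. Hence
$\RM$ is homogeneous. For the same reason $\RM$ and $\Hs$ have the same
derivations.

\emph{Derivations.} Let $x=(c,\varphi)$ be a point over $S$. Let $E_i$ be the
finite projective $R_i\otimes_OA$-module obtained by pulling back $T_{\bY}$, and put
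\[
P=\fib(E_0\oplus E_1\to E_{01})=\mathbf R\Gamma(\Cu_c,\varphi^*T_{\bY}).
\]
The formation of $P$ commutes with base change in $A$. Apply \eqref{eq:two} to
$A\oplus N$ and to $A$, and use $\LL_{\bY}=\Omega_{\bY}$. This gives
\[
\Der_\tau(x,N)\simeq\Map_A(A,P\otimes_AN).
\]
We claim that, Zariski locally on $A$, the complex $P$ is the fibre of a map
$K^0\to K^1$ of finite free modules. Granting this, $P^\vee$ corepresents
$\Der_\tau(x,-)$, and Lemma~\ref{lem:formal}(1) completes the proof.

\emph{Proof of the claim.} We follow \cite[\S5]{M}. By flatness of the $R_i$, the
complex $P\otimes_AN$ lies in degrees $0$ and $1$ for every discrete $N$.

Suppose first that $A$ is discrete and noetherian. Filter $\varphi^*T_{\bY}$ by the
powers of the ideal generated by the odd functions. The quotients are coherent on
an ordinary proper scheme, so $H^*P$ is finitely generated. Choose a finite free
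module $K^1$ and a map $K^1[-1]\to P$ that is surjective on $H^1$, and let $K^0$ be
its cone. The long exact sequence shows that $K^0\otimes_AN$ is discrete for all
discrete $N$. Thus $K^0$ is a flat discrete module. It is finitely generated, hence
locally free, and $P=\fib(K^0\to K^1)$.

If $A$ is only discrete, then $\varphi$ is defined over a finitely generated
$O$-subalgebra, and the claim follows by base change.

For general $A$, the module $H^1P=H^1(P\otimes_AH^0A)$ is finitely generated by the
discrete case. Define $K^1$ and $K^0$ as before. Then $K^0$ is connective, and
$K^0\otimes_AH^0A$ is perfect and flat, hence locally free. Locally, lift a basis
to a map $A^{a|b}\to K^0$. Its cone is bounded above and is killed by
$-\otimes_AH^0A$. This functor preserves top cohomology, so the cone is zero.
\end{proof}

\subsection{The perfect obstruction theory}

\begin{theorem}\label{thm:pot}
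The cotangent complex $\LL_{\RM}$ exists and is perfect of Tor amplitude in
$[-1,0]$. The morphism $\iota^*\LL_{\RM}\to\LL_\M$ is a perfect obstruction theory.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:formal}(2) and Proposition~\ref{prop:relative}, $\RM$ has a
deformation theory and there is an exact triangle
\begin{equation}\label{eq:triangle}
\tau^*\LL_\Pre\longrightarrow\LL_{\RM}\longrightarrow\LL_\tau.
\end{equation}
With Lemma~\ref{lem:pre}, this shows that $\LL_{\RM}$ is perfect of Tor amplitude
in $[-1,1]$. To obtain $[-1,0]$ we must show that $H^1(x^*\LL_{\RM})=0$ for every
$x\in\RM(A)$. This module is unchanged on passing to $H^0A$, so let $A$ be
discrete. For discrete $N$, the group
\[
\Hom\bigl(H^1(x^*\LL_{\RM}),N\bigr)=\pi_1\Der_{\RM}(x,N)
\]
consists of the automorphisms of the image of $x$ in $\M(A\oplus N)$ that restrict
to the identity over $A$. It is trivial because $\M$ is Deligne--Mumford. This
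proves the first assertion, and Theorem~\ref{thm:ot} gives the second.
\end{proof}

No choices enter the definitions of $\RM$ and $\iota$, so this obstruction theory
is canonical.

\subsection{The virtual dimension}

\begin{theorem}\label{thm:vdim}
The rank of $\iota^*\LL_{\RM}$ is given by the formulas of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
Let $\varphi\colon\bC\to\bY$ be a geometric point of $\M$, with bosonic reduction
$f\colon C\to Y$. By \eqref{eq:triangle}, the rank at this point is the sum of
\eqref{eq:dim} and $\chi^+|\chi^-$, the Euler characteristics of the even and odd
parts of $\mathcal E=\varphi^*T_{\bY}$.

Use the notation of Fact~\ref{fact:susy}(2). Serre duality gives
$\chi(\mathcal L)=-\chi(\mathcal L(-Z))=-\chi(\mathcal L)+\nRR$, so
$\chi(\mathcal L)=\nRR/2$. Put $V_0=f^*T_Y$ and $V_1=f^*\mathcal F_{\bY}^\vee$.
These bundles have ranks $r$ and $s$, and
\[
e:=\deg V_0+\deg V_1=\int_{\beta_0}[\ch_1(T_Y)-\ch_1(\mathcal F_{\bY})].
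\]
We have $\mathcal E|_C=V_0\oplus\Pi V_1$. As $\mathcal E$ is locally free, the
sequence
\[
0\to\Pi\mathcal L\otimes\mathcal E|_C\to\mathcal E\to\mathcal E|_C\to0
\]
is exact. For a vector bundle $V$ and a torsion free sheaf $\mathcal G$ of rank one
on $C$, Riemann--Roch gives
$\chi(V\otimes\mathcal G)=\deg V+\rk V\cdot\chi(\mathcal G)$. Therefore
\begin{align*}
\chi^+&=\chi(V_0)+\chi(V_1\otimes\mathcal L)=r(1-g)+s\,\nRR/2+e,\\
\chi^-&=\chi(V_1)+\chi(V_0\otimes\mathcal L)=s(1-g)+r\,\nRR/2+e.
\end{align*}
Adding \eqref{eq:dim} gives the two formulas.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry},
Invent. Math. 127 (1997), 601--617.

\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone},
Invent. Math. 128 (1997), 45--88.

\bibitem{BHRr} U.~Bruzzo and D.~Hern\'andez Ruip\'erez, \emph{The supermoduli of
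SUSY curves with Ramond punctures}, arXiv:1910.12236.

\bibitem{BHRf} U.~Bruzzo and D.~Hern\'andez Ruip\'erez, \emph{Foundations of
superstack theory}, arXiv:2505.19899.

\bibitem{BHR} U.~Bruzzo and D.~Hern\'andez Ruip\'erez, \emph{Moduli of stable
supermaps}, arXiv:2505.22233.

\bibitem{BHPR} U.~Bruzzo, D.~Hern\'andez Ruip\'erez, E.~Pavia and A.~T.~Ricolfi,
\emph{Derived supergeometry and perfect obstruction theories on algebraic
superstacks}, arXiv:2610.08608.

\bibitem{CK} I.~Ciocan-Fontanine and M.~Kapranov, \emph{Derived Hilbert schemes},
J. Amer. Math. Soc. 15 (2002), 787--815.

\bibitem{D} M.~Dang, \emph{Derived methods in supergeometry: fundamental classes
and cohomology}, arXiv:2606.09897.

\bibitem{FKP} G.~Felder, D.~Kazhdan and A.~Polishchuk, \emph{The moduli space of
stable supercurves and its canonical line bundle}, arXiv:2006.13271.

\bibitem{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic
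geometry, Vol.~II}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170,
Princeton Univ. Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{MZ} S.~F.~Moosavian and Y.~Zhou, \emph{On the existence of
heterotic-string and type-II-superstring field theory vertices}, arXiv:1911.04343.

\bibitem{M} D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem{P} J.~P.~Pridham, \emph{Representability of derived stacks},
arXiv:1011.2189.

\bibitem{Sch} M.~Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math.
Soc. 130 (1968), 208--222.

\bibitem{STV} T.~Sch\"urg, B.~To\"en and G.~Vezzosi, \emph{Derived algebraic
geometry, determinants of perfect complexes, and applications to obstruction
theories for maps and complexes}, J. Reine Angew. Math. 702 (2015), 1--40.

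\bibitem{TV} B.~To\"en and G.~Vezzosi, \emph{Homotopical algebraic geometry II:
geometric stacks and applications}, Mem. Amer. Math. Soc. 193 (2008), no.~902.

\bibitem{W} J.~Wise, \emph{Obstruction theories and virtual fundamental classes},
arXiv:1111.4200.

\end{thebibliography}

\end{document}
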